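\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\widetilde{\mathrm{GL}}^+(2,\mathbb{R})}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
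\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\homdim}{homdim}

\title[Serre invariance on Kuznetsov components]{A short proof of the criterion for Serre invariance on Kuznetsov components of prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Kuznetsov component of a cubic threefold, a quartic double solid or a Gushel--Mukai threefold, Fan, Liu and Ma characterized the Serre-invariant stability conditions as those of homological dimension at most $2$. They deduced that these make up a contractible component of the stability manifold. We give a short proof of their criterion which uses only the fractional Calabi--Yau property and the Euler form.
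\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland \cite{Bri} attached to a triangulated category a complex manifold whose points are stability conditions. Its global structure is known in few cases. The model is a smooth projective curve of positive genus, where the manifold is a single free orbit of the group $\GL$ \cite{Bri,Mac}.

The Kuznetsov components $\Ku(X)\subset\D^b(X)$ of cubic threefolds, quartic double solids and Gushel--Mukai threefolds are expected to behave in the same way. They carry stability conditions by \cite{BLMS}. These are \emph{Serre-invariant}, which means that the Serre functor preserves their $\GL$-orbit \cite{PY,PR}, and there is only one such orbit \cite{FP,JLLZ}. Building on these results, Fan, Liu and Ma proved the following \cite[Theorem 1.1]{FLM}.

\begin{theorem}[Corollary \ref{cor-component}]\label{thm-1.1}
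If $X$ is a cubic threefold, a quartic double solid or a Gushel--Mukai threefold, then the Serre-invariant locus in $\Stab(\Ku(X))$ is a connected component, and it is contractible.
\end{theorem}

For quartic double solids, Pertusi and Yang had already shown that the known orbit is a component \cite[Theorem 1.3]{PY}. In general, the difficulty is to see that the orbit is closed. This comes from the main theorem of Fan, Liu and Ma \cite[Theorem 1.2]{FLM}, which is stated in terms of the homological and global dimensions recalled in Section \ref{subsec-dim}.

\begin{theorem}[Theorem \ref{thm-main}]\label{thm-1.2}
For $X$ as above and $\sigma\in\Stab(\Ku(X))$, each of the following implies the other two:
\begin{enumerate}
\item $\homdim(\sigma)\le 2$;
\item $\gldim(\sigma)\le 2$;
\item $\sigma$ is Serre-invariant.
\end{enumerate}
\end{theorem}

The substance lies in (1) $\Rightarrow$ (3). The only earlier proof known to us is the one in \cite{FLM}, which identifies $\sigma$ with a stability condition already known to be Serre-invariant. It first uses spectral sequences to show that objects with small $\Ext^1$ are $\sigma$-stable. It then computes the phases of objects built from lines and conics, and finally compares the two hearts by a case analysis and an induction on $\ext^1$.

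We check the definition of Serre invariance directly. Let $S$ be the Serre functor and put $\Phi=S^{-1}[2]$. By Serre duality, condition (1) says that $\Phi$ is right t-exact for the heart $\cA$ of $\sigma$.
\begin{itemize}
\item For quartic double solids and Gushel--Mukai threefolds, $\Phi$ is an involution. It is therefore t-exact, and it fixes $\sigma$.
\item For cubic threefolds, $\Phi^3\cong[1]$. Hence $\Phi(\cA)$ and $\Phi^2(\cA)$ are tilts of $\cA$. The two torsion pairs provide two stable objects with a non-zero map between them, and this determines the orientation of the central charge. We conclude because a central charge is compatible with at most one tilt of $\cA$.
\end{itemize}
This proof of Theorem \ref{thm-1.2} involves no spectral sequence, no induction and no geometrically constructed object. It uses neither the existence nor the uniqueness of Serre-invariant stability conditions. Those two results are needed only to deduce Theorem \ref{thm-1.1}, where they play the same role as in \cite{FLM}.

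Several ingredients have precedents. Kikuta, Ouchi and Takahashi \cite[Lemma 4.1 and Theorem 4.6]{KOT} bound the effect of $S$ on phases by $\gldim(\sigma)$; see also \cite[Section 3.3]{WZ}. By iterating the bound, they obtain Serre invariance when $\gldim(\sigma)$ equals the fractional Calabi--Yau dimension. Our treatment of the involution case is a version of their argument for a single t-structure. Their result does not cover condition (1), nor condition (2) for cubic threefolds, where the Calabi--Yau dimension is $5/3$. The comparison of tilts is due to Bayer, Macr\`i and Stellari \cite[Lemma 8.11]{BMS}, and comparisons of this kind were applied to explicit stability conditions in \cite{PY,PR}. Reading an orientation from maps between stable objects is familiar from \cite{Mac,PY,FP,FLM}. The new point is that the torsion pairs supply such objects, so that no given object has to be proved stable.

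\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$. We write $\hom(E,F)$ and $\ext^i(E,F)$ for the dimensions of $\Hom(E,F)$ and $\Hom(E,F[i])$.
\item We regard $\CC$ as the oriented plane $\RR^2$, and set $\omega=e^{i\pi/3}$.
\item We put $\mathbb{U}=\{re^{i\pi\phi}: r>0,\ 0<\phi\le 1\}$. This is a convex cone which does not contain $0$. Its interior is the upper half-plane $\mathbb{H}$.
\end{itemize}

\subsection*{Plan of the paper}
Sections \ref{section-Ku} and \ref{section-stability} fix the notation and state the results that we quote. Section \ref{section-pre} contains two standard lemmas. The criterion and its corollary are proved in Section \ref{section-main}.

\section{Kuznetsov components}\label{section-Ku}

Throughout, $X$ is a smooth threefold of one of three kinds:
\begin{itemize}
\item a cubic hypersurface in $\PP^4$;
\item a quartic double solid, that is, a double cover of $\PP^3$ with quartic branch divisor;
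\item a Gushel--Mukai threefold, that is, a section of the cone over $\Gr(2,5)\subset\PP^9$ by a $\PP^7$ and a quadric.
\end{itemize}
The \emph{Kuznetsov component} $\Ku(X)\subset\D^b(X)$ is $\langle\cO_X,\cO_X(1)\rangle^\perp$ in the first two cases. In the third it is $\langle\cO_X,\cE_X^\vee\rangle^\perp$, where $\cE_X$ is the tautological bundle of rank two. Let $S$ be the Serre functor of $\Ku(X)$, and let $\Lambda$ be its numerical Grothendieck group, with the non-degenerate Euler form $\chi$.

The following well-known facts are all that Theorem \ref{thm-1.2} requires of $X$. For the Serre functors, see \cite[Section 4]{Kuz19} and \cite[Proposition 2.6]{KP}. For the lattices, see \cite[Section 3]{Kuz09} and \cite{BMMS,KP}.

\begin{proposition}\label{prop-facts}
The lattice $\Lambda$ has rank two.
\begin{enumerate}
\item For a quartic double solid or a Gushel--Mukai threefold, $S^2\cong[4]$ and $\chi$ is symmetric.
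\item For a cubic threefold, $S^3\cong[5]$ and $\Lambda$ has a basis $v,w$ with
\[\chi(v,v)=\chi(v,w)=\chi(w,w)=-1,\qquad \chi(w,v)=0.\]
\end{enumerate}
\end{proposition}

For a cubic threefold, we identify $\Lambda_\RR$ with $\CC$ by $v\mapsto\omega$ and $w\mapsto 1$. Then
\begin{equation}\label{eq-euler}
\chi(x,y)=\tfrac{2}{\sqrt3}\,\Im\bigl(\omega^{-1}\,\overline{x}\,y\bigr),
\end{equation}
since the two sides are $\RR$-bilinear and agree on the basis.

In all three cases we set $\Phi:=S^{-1}[2]$. Serre duality becomes
\begin{equation}\label{eq-serre}
\Hom(\Phi F,E)\cong\Hom(E,F[2])^\vee .
\end{equation}

\begin{lemma}\label{lem-Phi}
For a quartic double solid or a Gushel--Mukai threefold, $\Phi^2\cong\id$ and $\Phi$ acts trivially on $\Lambda$. For a cubic threefold, $\Phi^3\cong[1]$ and $\Phi$ acts on $\Lambda_\RR=\CC$ as multiplication by $\omega$.
\end{lemma}

\begin{proof}
The isomorphisms of functors restate Proposition \ref{prop-facts}. By \eqref{eq-serre}, the action $\Phi_*$ satisfies $\chi(\Phi_*y,x)=\chi(x,y)$ for all $x,y$, and this identity determines it. If $\chi$ is symmetric, we get $\Phi_*=\id$. For a cubic threefold, \eqref{eq-euler} and $-\omega^2=\omega^{-1}$ give $\chi(\omega y,x)=\chi(x,y)$.
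\end{proof}

\section{Bridgeland stability conditions}\label{section-stability}

\subsection{The stability manifold}
We refer to \cite{Bri,BMS} for this subsection. A \emph{stability condition} $\sigma=(\cA,Z)$ on $\Ku(X)$ consists of the heart $\cA$ of a bounded t-structure and an $\RR$-linear map $Z\colon\Lambda_\RR\to\CC$ with $Z(E)\in\mathbb{U}$ for all $0\neq E\in\cA$, subject to the Harder--Narasimhan (HN) and support properties. The map $Z$ is not assumed to be invertible.

Let $\cP(\phi)$ be the category of semistable objects of phase $\phi$, so that $\cA=\cP((0,1])$. The extreme phases of the HN factors of $E$ are written $\phi^{\pm}_\sigma(E)$. For every $t\in\RR$ we have
\begin{equation}\label{eq-orth}
\cP(>t)={}^{\perp}\cP(\le t),\qquad \cP(\le t)=\cP(>t)^{\perp},
\end{equation}
where the orthogonals refer to $\Hom$ in degree $0$. Each $\cP(\phi)$ is an abelian category of finite length, whose simple objects are the stable objects of phase $\phi$. It follows that every non-zero object of $\cA$ has a stable subobject and a stable quotient. It also follows that a non-zero map $E\to F$ between non-isomorphic stable objects forces $\phi_\sigma(E)<\phi_\sigma(F)$.

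On the space $\Stab(\Ku(X))$ of stability conditions, the functions $\sigma\mapsto\phi^\pm_\sigma(E)$ are continuous. By Bridgeland's deformation theorem, the map
\[\cZ\colon\Stab(\Ku(X))\to\Hom(\Lambda,\CC),\qquad(\cA,Z)\mapsto Z,\]
is a local homeomorphism.

An element of $\GL$ is a pair $\tilde g=(g,M)$. Here $M\in\mathrm{GL}^+(2,\RR)$, and $g\colon\RR\to\RR$ is an increasing bijection with $g(t+1)=g(t)+1$ and $Me^{i\pi t}\in\RR_{>0}\,e^{i\pi g(t)}$. The stability condition $\sigma\cdot\tilde g$ has slicing $\phi\mapsto\cP(g(\phi))$ and central charge $M^{-1}\circ Z$. An autoequivalence $\Psi$ acts by $\Psi\cdot\sigma=(\Psi(\cA),Z\circ\Psi_*^{-1})$. These two actions are continuous and commute with each other.

\subsection{Serre-invariant stability conditions}

\begin{definition}
We call $\sigma$ \emph{Serre-invariant} if $S\cdot\sigma\in\sigma\cdot\GL$.
\end{definition}

The shift $[2]$ acts as an element of $\GL$, so it is equivalent to ask that $\Phi\cdot\sigma\in\sigma\cdot\GL$. The next result predates \cite{FLM}, and we use it only in Section \ref{subsec-component}.

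\begin{theorem}\label{thm-orbit}
Serre-invariant stability conditions on $\Ku(X)$ exist, and they form a single $\GL$-orbit.
\end{theorem}

Existence is \cite[Section 6]{BLMS} combined with \cite[Corollary 5.5 and Proposition 5.7]{PY} and \cite[Theorem 1.1]{PR}. Uniqueness is \cite[Corollary 4.3 and Remark 4.4]{FP} and \cite[Corollary 4.5]{PR}. It was obtained independently in \cite{JLLZ}.

\section{Preliminary results}\label{section-pre}

\subsection{Tilts}
Let $\sigma$ be a stability condition with heart $\cA$ and slicing $\cP$. We call the heart $\cB$ of a bounded t-structure a \emph{tilt} of $\cA$ if it lies in $\cP((0,2])$, the extension closure of $\cA$ and $\cA[1]$. By \cite[Lemma 1.1.2]{Pol}, the subcategories
\[\cT_\cB:=\cA\cap\cB,\qquad\cF_\cB:=\cA\cap(\cB[-1])\]
then form a torsion pair in $\cA$, and $\cB$ is the extension closure of $\cT_\cB$ and $\cF_\cB[1]$. In particular, $\cT_\cB$ is closed under quotients, $\cF_\cB$ is closed under subobjects, and each of them determines $\cB$.

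\begin{lemma}[{\cite[Lemma 8.11]{BMS}}]\label{lem-tilts}
If $(\cB_1,W)$ and $(\cB_2,W)$ are stability conditions and $\cB_1,\cB_2$ are both tilts of $\cA$, then $\cB_1=\cB_2$.
\end{lemma}

\begin{proof}
Let $I\in\cA$ be the image of a map from an object of $\cT_{\cB_1}$ to an object of $\cF_{\cB_2}$. Then $I\in\cT_{\cB_1}\cap\cF_{\cB_2}$, so $I\in\cB_1$ and $I[1]\in\cB_2$. As $W(I)$ and $-W(I)$ cannot both lie in $\mathbb{U}$, we have $I=0$. Thus $\Hom(\cT_{\cB_1},\cF_{\cB_2})=0$, which means that $\cT_{\cB_1}\subset\cT_{\cB_2}$. Equality follows by symmetry.
\end{proof}

\subsection{Homological and global dimension}\label{subsec-dim}
We write $\homdim(\sigma)\le n$ if $\Hom(E,F[k])=0$ for all $E,F\in\cA$ and $k>n$. Following Ikeda and Qiu \cite{IQ}, we set
\[\gldim(\sigma):=\sup\{\psi-\phi:\Hom(\cP(\phi),\cP(\psi))\neq0\}.\]
The easy implications of Theorem \ref{thm-1.2} have the usual proofs (cf.\ \cite{PY,FP,FLM}), which we include for completeness.

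\begin{lemma}\label{lem-easy}
If $\sigma$ is Serre-invariant, then $\gldim(\sigma)\le2$. If $\gldim(\sigma)\le2$, then $\homdim(\sigma)\le2$.
\end{lemma}

\begin{proof}
Suppose that $S\cdot\sigma=\sigma\cdot(g,M)$, and that $\Hom(E,F)\ne0$ with $E\in\cP(\phi)$ and $F\in\cP(\psi)$. Then $SE\in\cP(g(\phi))$ and $\Hom(F,SE)\neq0$, so $\psi\le g(\phi)$. By Proposition \ref{prop-facts} we have $S^r\cong[k]$ with $r>0$ and $k\le 2r$, whence $g^r(\phi)=\phi+k\le\phi+2r$. If $g(\phi)>\phi+2$, iterating would give $g^r(\phi)>\phi+2r$. Hence $\psi\le g(\phi)\le\phi+2$.

For the second claim, let $E,F\in\cA$ and $k\geq3$. The HN factors of $E$ have phase at most $1$, and those of $F[k]$ have phase greater than $3$. So $\gldim(\sigma)\le 2$ gives $\Hom(E,F[k])=0$.
\end{proof}

\section{The criterion for Serre invariance}\label{section-main}

Until Theorem \ref{thm-main}, we fix a stability condition $\sigma=(\cA,Z)$ on $\Ku(X)$ with slicing $\cP$ and $\homdim(\sigma)\le2$.

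\begin{lemma}\label{lem-exact}
For every integer $n$, we have
\[\Phi(\cP(>n))\subset\cP(>n)\quad\text{and}\quad\Phi^{-1}(\cP(\le n))\subset\cP(\le n).\]
\end{lemma}

\begin{proof}
Let $E\in\cP(\le n)$ and $F\in\cP(>n)$. Then $E$ is an iterated extension of objects of $\cA[j]$ with $j\le n-1$, and $F[2]$ is one of objects of $\cA[j]$ with $j\ge n+2$. Hence $\Hom(E,F[2])=0$. By \eqref{eq-serre}, we get $\Hom(\Phi F,E)=\Hom(F,\Phi^{-1}E)=0$. Now apply \eqref{eq-orth}.
\end{proof}

\subsection{Proof of the main theorem}
Two of the three cases follow at once.

\begin{proposition}\label{prop-involution}
If $X$ is a quartic double solid or a Gushel--Mukai threefold, then $\Phi\cdot\sigma=\sigma$.
\end{proposition}

\begin{proof}
Since $\Phi\cong\Phi^{-1}$, Lemma \ref{lem-exact} gives $\Phi(\cA)\subset\cP(>0)\cap\cP(\le1)=\cA$. Applying $\Phi$ again gives $\Phi(\cA)=\cA$. The central charge is unchanged by Lemma \ref{lem-Phi}.
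\end{proof}

\begin{proposition}\label{prop-cubic}
If $X$ is a cubic threefold, then:
\begin{enumerate}
\item $\Phi(\cA)$ and $\Phi^2(\cA)$ are tilts of $\cA$;
\item $Z\colon\Lambda_\RR=\CC\to\CC$ is invertible and preserves the orientation;
\item $\Phi\cdot\sigma\in\sigma\cdot\GL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $k\in\{1,2\}$. Lemma \ref{lem-exact} and $\Phi^3\cong[1]$ give
\[\Phi^k(\cA)\subset\cP(>0)\quad\text{and}\quad\Phi^k(\cA)=\Phi^{k-3}(\cA[1])\subset\cP(\le2).\]

(2) By (1) and $\Phi[-1]\cong\Phi^{-2}$, the category
\[\cF:=\cA\cap\Phi^{-2}(\cA)=\cF_{\Phi(\cA)}\]
is closed under subobjects in $\cA$, while
\[\Phi^2(\cF)=\Phi^2(\cA)\cap\cA=\cT_{\Phi^2(\cA)}\]
is closed under quotients. Moreover $\cF\ne0$, since otherwise $\Phi(\cA)=\cA$ and so $\cA[1]=\Phi^3(\cA)=\cA$. We may therefore choose \emph{stable} objects $E\in\cF$ and $F\in\Phi^2(\cF)$. By construction,
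\[E,\quad\Phi^2E,\quad F,\quad\Phi^{-2}F\quad\text{all lie in }\cA.\]

The classes of non-zero objects of $\cA$ belong to $Z^{-1}(\mathbb{U})\subset\Lambda_\RR=\CC$. Whatever the rank of $Z$, this set is a convex cone not containing $0$. So it lies in a closed half-plane and contains no two opposite rays. We can thus write $[G]\in\RR_{>0}\,e^{i\pi\theta(G)}$ for $0\neq G\in\cA$, in such a way that any two values of $\theta$ differ by less than $1$. As $\Phi_*$ is the rotation through $\pi/3$, we have
\[\theta(\Phi^2E)=\theta(E)+\tfrac23,\qquad\theta(\Phi^{-2}F)=\theta(F)-\tfrac23 .\]
Put $\delta=\theta(F)-\theta(E)$. Then $\delta<1$ and $\tfrac43-\delta=\theta(\Phi^2E)-\theta(\Phi^{-2}F)<1$, that is,
\[\tfrac13<\delta<1.\]
In particular, $([E],[F])$ is a positively oriented basis of $\CC$. By \eqref{eq-euler}, the number $\chi(E,F)$ is a positive multiple of $\sin(\pi(\delta-\frac13))$, so it is positive.

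Next, $\Phi F\cong(\Phi^{-2}F)[1]$ lies in $\cA[1]$. Hence $\Hom(\Phi F,E)=0$, and \eqref{eq-serre} gives $\ext^2(E,F)=0$. Therefore
\[0<\chi(E,F)=\hom(E,F)-\ext^1(E,F),\]
and there is a non-zero map $E\to F$. The two objects are stable and have different classes, so $0<\phi_\sigma(E)<\phi_\sigma(F)\le1$. Thus $(Z(E),Z(F))$ is also a positively oriented basis of $\CC$, which proves (2).

(3) By (2), we can lift $Z$ to an element $(z,Z)$ of $\GL$. Conjugating the rotation $(t\mapsto t+\frac13,\ \Phi_*)$ by it, we obtain $\tilde g=(g,M)\in\GL$ with
\[g(t)=z\bigl(z^{-1}(t)+\tfrac13\bigr),\qquad M=Z\circ\Phi_*\circ Z^{-1}.\]
Since $z$ is increasing and $z(t+1)=z(t)+1$, we have $0<g(0)<1$. So the heart $\cP((g(0),g(0)+1])$ of $\sigma\cdot\tilde g$ is a tilt of $\cA$. By (1), so is the heart of $\Phi\cdot\sigma$. Both stability conditions have central charge $M^{-1}\circ Z=Z\circ\Phi_*^{-1}$, and Lemma \ref{lem-tilts} gives $\Phi\cdot\sigma=\sigma\cdot\tilde g$.
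\end{proof}

\begin{theorem}\label{thm-main}
Suppose that $X$ is a cubic threefold, a quartic double solid or a Gushel--Mukai threefold. For every $\sigma\in\Stab(\Ku(X))$, each of the following implies the other two:
\begin{enumerate}
\item $\homdim(\sigma)\le 2$;
\item $\gldim(\sigma)\le 2$;
\item $\sigma$ is Serre-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem-easy} gives (3) $\Rightarrow$ (2) $\Rightarrow$ (1). Propositions \ref{prop-involution} and \ref{prop-cubic} give (1) $\Rightarrow$ (3).
\end{proof}

\begin{remark}
The threefold entered the proof only through Proposition \ref{prop-facts}. So Theorem \ref{thm-main} holds for numerical stability conditions on any $\CC$-linear triangulated category of finite type whose Serre functor and numerical Grothendieck group are as described there.
\end{remark}

\subsection{The Serre-invariant component}\label{subsec-component}
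Write $\mathsf{K}\subset\Stab(\Ku(X))$ for the Serre-invariant locus. The deduction below follows that of \cite[Corollary 5.9]{FLM}, with the openness of $\mathsf{K}$ written out.

\begin{corollary}\label{cor-component}
The locus $\mathsf{K}$ is a connected component of $\Stab(\Ku(X))$. It is homeomorphic to $\GL\cong\CC\times\mathbb{H}$, and hence contractible.
\end{corollary}

\begin{proof}
Passing to HN factors, we see that $\gldim(\sigma)\le2$ if and only if $\phi^-_\sigma(F)\le\phi^+_\sigma(E)+2$ for all $E,F$ with $\Hom(E,F)\neq0$. Each of these inequalities is a closed condition on $\sigma$. So $\mathsf{K}$ is closed by Theorem \ref{thm-main}.

By Theorem \ref{thm-orbit}, $\mathsf{K}$ is a single orbit. We claim that it contains a point $\sigma_0$ whose central charge $Z_0$ is invertible. For a cubic threefold this is Proposition \ref{prop-cubic}(2). In the other cases, $\mathsf{K}$ is the fixed locus of $\Phi$ by Lemma \ref{lem-easy} and Proposition \ref{prop-involution}. This locus is open, because $\cZ$ is locally injective and $\cZ(\Phi\cdot\sigma)=\cZ(\sigma)$ for all $\sigma$. So $\cZ(\mathsf{K})$ is open and non-empty, and the claim follows.

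Consider the orbit map $o\colon\GL\to\Stab(\Ku(X))$, $\tilde g\mapsto\sigma_0\cdot\tilde g$, whose image is $\mathsf{K}$. Both $\cZ$ and $\cZ\circ o\colon(g,M)\mapsto M^{-1}\circ Z_0$ are local homeomorphisms, so the continuous map $o$ is one too. It is also injective. Indeed, if $(g,M)$ fixes $\sigma_0$, then $M=\id$, so $g$ is the translation by an even integer, and this integer is $0$ because the slicing is fixed. Thus $\mathsf{K}$ is open and homeomorphic to $\GL$. Being open, closed and connected, it is a connected component.
\end{proof}

\begin{remark}
The last paragraph shows that two points of $\mathsf{K}$ with the same central charge differ by an even shift. With Theorem \ref{thm-main}, this also recovers \cite[Theorem 5.7]{FLM}. We do not address \cite[Conjecture 5.10]{FLM}, which predicts that every stability condition on $\Ku(X)$ has homological dimension at most $2$.
\end{remark}

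\end{document}
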